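# A Note on Dynamo Action in Shell Models for MHD Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sign of the third ideal invariant decides whether a GOY-like MHD shell model is a dynamo. Consider any 3D-like model with a finite number $N\ge5$ of shells, stirred by white noise at large scales. Once the magnetic Reynolds number exceeds a threshold independent of the viscosity, every seed field grows almost surely at a rate comparable with the turnover rate, and it persists in the nonlinear regime. In the untruncated Frick–Sokoloff model, every nonzero steady flow of finite enstrophy is a fast dynamo.

---

The amplification of weak magnetic fields is one of the basic properties of turbulence in conducting fluids. Since the relevant Reynolds numbers are out of reach of direct simulations, it is often studied with shell models [1]. These keep one complex velocity $u_n$ and one complex magnetic field $b_n$ for each wavenumber $k_n=\lambda^n$, where $\lambda>1$ and $n=1,\dots,N$. Variables outside this range are set to zero.

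The models of Biskamp [2] and of Frick and Sokoloff [3] (B model and FS model in the following) belong to the family [4]

$$\begin{aligned}\dot u_n=-\nu k_n^2u_n+ik_n\Big\{&(u_{n+1}u_{n+2}-b_{n+1}b_{n+2})-\frac{\delta}{\lambda}(u_{n-1}u_{n+1}-b_{n-1}b_{n+1})\\&-\frac{1-\delta}{\lambda^2}(u_{n-2}u_{n-1}-b_{n-2}b_{n-1})\Big\}^*+f_n,\end{aligned}\tag{1}$$

$$\begin{aligned}\dot b_n=-\eta k_n^2b_n+ik_n\Big\{&(1-\delta-\delta_m)(u_{n+1}b_{n+2}-b_{n+1}u_{n+2})+\frac{\delta_m}{\lambda}(u_{n-1}b_{n+1}-b_{n-1}u_{n+1})\\&+\frac{1-\delta_m}{\lambda^2}(u_{n-2}b_{n-1}-b_{n-2}u_{n-1})\Big\}^*.\end{aligned}\tag{2}$$

Here $\nu$ is the viscosity and $\eta$ the resistivity, and

$$\delta=1+\frac1r,\qquad \delta_m=\frac1{1-r},\qquad r=\pm q,\qquad q=\lambda^\alpha,\quad\alpha>0 .$$

The nonlinear terms conserve the energy $|u|^2+|b|^2$, the cross-helicity and $H_B=\sum_n r^{-n}|b_n|^2$. When $b=0$ they also conserve $H_K=\sum_nr^n|u_n|^2$. The model is 2D-like if $r>0$ and 3D-like if $r<0$. With $\lambda=2$, the B model has $r=2$ and the FS model has $r=-2$.

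In the 2D-like case $H_B$ is positive definite, and $H_B(t)\le e^{-2\eta k_1^2t}H_B(0)$ for every velocity. This is the familiar shell analogue of the planar antidynamo theorem. The difficulty lies in the converse.

Let us recall what is known. Giuliani and Carbone [4] found numerically that the kinetic subspace $b=0$ is unstable in the FS model and stable in the B model, and they ascribed the difference to the sign of $H_B$. Later simulations of shell models indicate that the critical magnetic Reynolds number stays bounded as $\nu\to0$ [5,6]. Analytical stability results exist for isolated triads [7] and for fixed points of dyadic models [8]. For the induction equation itself, fast dynamos have recently been constructed with specially designed flows [9,10].

The closest rigorous work on forced turbulence models concerns other linear problems. For weakly damped Euler-like systems, ref. [11] shows that the Lyapunov exponent of the tangent dynamics, divided by $\nu$, tends to infinity. Instability of invariant subspaces of Lorenz and Navier–Stokes systems under degenerate noise is proved in [12,13]. We know of no proof of dynamo action by the turbulent solutions of (1).

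In this paper we give such a proof, for all 3D-like models and with a growth rate that does not vanish with $\nu$ or $\eta$. We take

$$f_n=\sqrt\nu\,\sigma_n\dot W_n,\qquad \sigma_1,\dots,\sigma_5>0,\qquad \sigma_n\ge0\ \text{ for } n>5,\tag{3}$$

where the $W_n$ are independent standard complex Brownian motions. The factor $\sqrt\nu$ is a choice of units in which the kinetic energy is of order one. Thus $1/\nu$ and $1/\eta$ are the two Reynolds numbers. In the *kinematic problem*, $b$ is dropped from (1).

**Theorem.** *Let the model be 3D-like. For $5\le N<\infty$ and the force (3), there are $c,C,\eta_0>0$, depending only on $\lambda,\alpha,N,\sigma$, such that 1) and 2) hold for all $0<\nu\le1$ and all initial data with $b(0)\neq0$.*

*1) In the kinematic problem with $0\le\eta\le\eta_0$, almost surely*

$$c\le\liminf_{t\to\infty}\frac{\log|b(t)|}{t}\le\limsup_{t\to\infty}\frac{\log|b(t)|}{t}\le C .$$

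*2) In the full system (1)–(2) with $0<\eta\le\eta_0$, almost surely*

$$\lim_{\epsilon\to0}\limsup_{t\to\infty}\frac1t\,\mathrm{meas}\{s\le t:|b(s)|\le\epsilon\}=0,\qquad \liminf_{t\to\infty}\frac1t\int_0^t|b|^2ds\ge e_\nu ,$$

*where $e_\nu>0$ depends neither on $\eta$ nor on the initial data. There is a stationary measure under which $b\ne0$ almost surely.*

*3) Let $N=\infty$ and $y:=\lambda^{1+\alpha/2}>(1+\sqrt5)/2$, which always holds for $\lambda=2$. Let $u\ne0$ be any steady velocity with $\sum k_n^2|u_n|^2<\infty$. Let $\Lambda(\eta)$ be the supremum of the real parts of the eigenvalues of (2), regarded as a real linear equation. Then $\liminf_{\eta\to0}\Lambda(\eta)>0$. If also $\sum k_n|u_n|<\infty$, then*

$$\liminf_{\eta\to0}\Lambda(\eta)\ge\kappa\,\frac{(y^2-1)^2-y^2}{y^2+1}\;\frac{\sum k_n^2|u_n|^2}{\sum k_n|u_n|},\qquad\kappa=\frac1{\lambda^2\sqrt q\,(q+1)} .\tag{4}$$

No relation between $\nu$ and $\eta$ is assumed, so 1) and 2) cover all magnetic Prandtl numbers. For the FS model the constant in (4) is $41\sqrt2/216\simeq0.27$.

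To prove these statements, let us set $\beta_n=q^{-n/2}b_n$, $x_n=k_nu_n$ and $A=\mathrm{diag}(k_n^2)$. For $r=-q$, eq. (2) becomes

$$\dot\beta=L(u)\beta-\eta A\beta,\qquad L(u)\beta=i(M\beta)^*,\tag{5}$$

where the only nonzero entries of $M$ are

$$M_{n,n+1}=M_{n+1,n}=\kappa\,(y^2x_{n-1}-x_{n+2}),\qquad M_{n,n+2}=-M_{n+2,n}=\kappa\,y\,x_{n+1}.\tag{6}$$

We regard $\mathbb C^N$ as a real space with $\langle\beta,\beta'\rangle=\mathrm{Re}\sum\beta_n\beta_n'^*$, and we write $e_n$ for the unit vector of shell $n$. The operator $L$ anticommutes with $i$, so it is traceless. Its transpose is $L^T=-JLJ$, where $J=\mathrm{diag}((-1)^n)$. We denote by $g_{t,s}$ the propagator of (5) from time $s$ to time $t$, and by $g[u]$ the propagator $g_{1,0}$ along a path $u$. From now on $C$ is a generic constant, and $N$ is finite until we come to 3).

We need one result on the fluid model, due to Bedrossian and Liss [14, Theorem 1.2 and the remark following it]. It applies to equations $du=(B(u,u)-\nu Au)dt+\sqrt\nu\,\sigma\,dW$ with $B$ energy conserving and divergence free, which satisfy the parabolic Hörmander condition locally uniformly in space and uniformly in $\nu$. It states that there is a unique stationary measure $\mu_\nu$, and that its density $\phi_\nu$ obeys

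$$\phi_\nu(u)\le Ce^{-|u|^2/C}\quad(0<\nu\le1),\qquad \liminf_{\nu\to0}\ \inf_{|u|\le K}\phi_\nu(u)>0\quad\text{for every }K.\tag{7}$$

These hypotheses hold for (1) with $b=0$. The $n$th nonlinear term does not contain $u_n$, so it is divergence free. The double bracket of the drift with constant fields in shells $n$ and $n+1$ is a constant field, independent of $\nu$, supported on shells $n-1$ and $n+2$. Since $\delta\ne1$, its component in shell $n+2$ can be given any complex value. All shells are therefore reached from the first two.

The first step is to show that changes of the three largest scales can turn the magnetic field out of any hyperplane. Let $\mathcal H$ be the space of smooth, compactly supported functions $h:(0,1)\to\mathbb C^N$ with $h_n=0$ for $n>3$.

**Lemma 1.** *Let $u$ be a continuous path on $[0,1]$ with $u_n(0)\neq0$ for all $n$. Let $\eta\ge0$ and $v,w\ne0$. Then $\langle w,g[u+h]v\rangle\ne0$ for some $h\in\mathcal H$.*

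*Proof.* For $m=1,2,3$ put $X_m=L(e_m)/(\kappa k_m)$ and $Y_m=L(ie_m)/(\kappa k_m)=-iX_m$. These six operators preserve the space $\mathcal W$ of the first five shells and vanish on the other shells. By (6), the corresponding matrices have the entries

- $X_1$: $M_{23}=M_{32}=y^2$;
- $X_2$: $M_{13}=-M_{31}=y$ and $M_{34}=M_{43}=y^2$;
- $X_3$: $M_{12}=M_{21}=-1$, $M_{24}=-M_{42}=y$ and $M_{45}=M_{54}=y^2$.

We claim that they act irreducibly on $\mathcal W$. Let $\mathcal V\subset\mathcal W$ be an invariant real subspace, and let $P_3$ be the projection on shell 3. One finds

$$X_1^2X_2^2X_1^2=y^{10}(y^2-1)P_3,\qquad X_1^2Y_2X_2X_1^2=-iy^{10}(y^2-1)P_3 .$$

Since $y>1$, if $P_3\mathcal V\ne0$ then $\mathcal V\supset\mathbb Ce_3$. Applying $X_1$ and $X_2$ gives $\mathbb Ce_2$ and $\mathbb C(e_1+ye_4)$. Now $X_3$ maps the latter line onto $\mathbb C((y^2-1)e_2+y^3e_5)$, and it maps $\mathbb Ce_5$ onto $\mathbb Ce_4$. Hence $\mathcal V=\mathcal W$. If instead $P_3\mathcal V=0$, consider $\{\beta\in\mathcal W:\langle J\beta,\mathcal V\rangle=0\}$. This subspace is invariant because $L^T=-JLJ$, and it contains $\mathbb Ce_3$. It is therefore all of $\mathcal W$, and $\mathcal V=0$. This proves the claim.

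Suppose now that $\langle w,g[u+h]v\rangle=0$ for all $h$. Let $Z_1,\dots,Z_j$ be any sequence of the six operators. Choosing for $h$ a succession of narrow bumps that concentrate at a time $t\in(0,1)$, we obtain

$$g[u+h]\longrightarrow g_{1,t}\,e^{\xi_jZ_j}\cdots e^{\xi_1Z_1}\,g_{t,0}\tag{8}$$

with arbitrary real $\xi_1,\dots,\xi_j$. Put $v(t)=g_{t,0}v$ and $w(t)=g_{1,t}^Tw$. Differentiation in the $\xi$'s gives $\langle w(t),Z_j\cdots Z_1v(t)\rangle=0$. By irreducibility, the vectors $Z_j\cdots Z_1v(t)$ with $j\geq1$ span $\mathcal W$ unless $v(t)\perp\mathcal W$. So at each time either $v(t)$ or $w(t)$ is orthogonal to $\mathcal W$.

By continuity, one of the two is orthogonal to $\mathcal W$ throughout an interval on which no $u_n$ vanishes. Say it is $v(t)$. If $v_1,\dots,v_{n+1}$ vanish on that interval, the $n$th equation of (5) reduces to $M_{n,n+2}v_{n+2}=0$, so $v_{n+2}$ vanishes too. By induction $v=0$, a contradiction. The same argument applies to $w(t)$, which solves the adjoint equation. ∎

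The second step turns this into a statement about the noise.

**Lemma 2.** *Let $u$ be the stationary solution of the fluid model. Let $v$ be a random unit vector such that $(u(0),v)$ is independent of the noise after time $0$. Let $w$ be a unit vector determined by $u$ on $[1,\infty)$. For every $\epsilon>0$ there are an integer $d$, a constant $C_\epsilon$ and a function $\omega(s)$ tending to $0$ with $s$, all independent of $\nu\in(0,1]$, $\eta\in[0,1]$, $v$ and $w$, such that*

$$\mathbb P\big(|\langle w,g[u]v\rangle|\le s^{d+1}\big)\le\epsilon+\omega(s)+C_\epsilon\,s/\sqrt\nu\qquad(0<s\le1).\tag{9}$$

*Proof.* By (7), the laws of $u$ on $C([0,1])$ are tight, and $\mathbb P(\min_n|u_n(0)|\le\rho)\le C\rho^2$, uniformly in $\nu$. So there is a compact set $\mathcal P$ of paths satisfying the hypothesis of Lemma 1, with $\mathbb P(u\notin\mathcal P)\le\epsilon$ for all $\nu$.

Consider the compact set of all $(u,v,w,\eta)$ with $u\in\mathcal P$, $|v|=|w|=1$ and $\eta\in[0,1]$. At each point, Lemma 1 gives an $h$ for which the entire function $\xi\mapsto\langle w,g[u+\xi h]v\rangle$ has a nonzero Taylor coefficient. By the Dyson series this coefficient is continuous in $(u,v,w,\eta)$. A finite cover then gives $h^1,\dots,h^\ell\in\mathcal H$, an integer $d$ and $c_1>0$ such that, at every point of the compact set,

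$$F(\xi)=\Big\langle w,\,g\Big[u+\sum_j\xi_jh^j\Big]v\Big\rangle$$

has a Taylor coefficient of order at most $d$ and modulus at least $c_1$. The remainder after order $d$ is uniformly $O(|\xi|^{d+1})$ on the unit cube.

Let $\zeta$ be uniform on $[-1,1]^\ell$ and independent of everything else. Then $F(s\zeta)=Q(\zeta)+O(s^{d+1})$, where $Q$ is a polynomial of degree at most $d$ whose largest coefficient has modulus at least $c_1s^d$. Polynomials of degree at most $d$ whose largest coefficient has modulus one form a compact set, and each has a zero set of measure zero. The probability that such a polynomial is smaller than $Cs$ in modulus therefore tends to zero with $s$, uniformly. Hence

$$\mathbb P\big(|F(s\zeta)|\le s^{d+1}\big)\le\epsilon+\omega(s).\tag{10}$$

It remains to remove the shift $h=s\sum\zeta_jh^j$. Fix $\zeta$, and let $V$ be the drift of the fluid model. The path $u+h$ solves the fluid model with the additional force

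$$\Delta=\dot h+V(u)-V(u+h).$$

This force is adapted and vanishes outside $0<t<1$. It acts only on the first five shells, and $|\Delta|\le C_\epsilon s(1+|u|)$. By Girsanov's theorem in its entropy form [15], the relative entropy of the law of $(v,u+h)$ with respect to that of $(v,u)$ is at most

$$\frac1{2\nu}\,\mathbb E\int_0^1\sum_{n\le5}\frac{|\Delta_n|^2}{\sigma_n^2}\,dt\le\frac{C_\epsilon s^2}{\nu}.\tag{11}$$

By Pinsker's inequality, the two laws differ by at most $C_\epsilon s/\sqrt\nu$ in total variation. The shift does not change $w$, so (10) implies (9). ∎

The same entropy bound shows that, for every $h\in\mathcal H$, the law of $u+h$ is absolutely continuous with respect to that of $u$.

Let us now write $\beta=R\theta$ with $|\theta|=1$, so that

$$\frac{d}{dt}\log R=\Phi(u,\theta):=\langle\theta,(L(u)-\eta A)\theta\rangle,\qquad|\Phi|\le C(1+|u|).$$

For a stationary measure $\Pi$ of the kinematic process $(u,\theta)$, put $\gamma(\Pi)=\int\Phi\,d\Pi$. The $u$-marginal of $\Pi$ is $\mu_\nu$, so $\gamma(\Pi)\le C$. We shall use Echeverría's criterion [16, Theorem 4.9.17]: for a well-posed diffusion with generator $\mathcal L$, a probability measure $\Pi$ is stationary if $\int\mathcal L\varphi\,d\Pi=0$ for all smooth compactly supported $\varphi$. In particular, weak limits of stationary measures along convergent parameters are stationary.

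**Lemma 3.** *There are $c,\eta_0>0$ such that $\gamma(\Pi)\ge c$ for all $0<\nu\le1$, all $0\le\eta\le\eta_0$ and all stationary $\Pi$.*

*Proof.* Otherwise there is a sequence of parameters and measures along which $\eta\to0$, $\nu\to\nu_*\in[0,1]$ and $\limsup\gamma(\Pi)\le0$. We exclude the two cases $\nu_*=0$ and $\nu_*>0$ in turn.

*Case $\nu_*=0$.* We find an open set of flows that is invariant under the ideal fluid dynamics and on which (5) is hyperbolic. The set comes from Arnold's argument for the stability of extrema of conserved quantities. The use of weak noise to convert finite-time hyperbolicity into a Lyapunov exponent is in the spirit of [17].

The ideal invariant

$$G=|u|^2-r^{-N}H_K=\sum_{n<N}(1-r^{n-N})|u_n|^2$$

is positive definite in $u_1,\dots,u_{N-1}$. For a small $\rho$, to be fixed below, let

$$U=\{u:\ ||u|^2-1|<\rho,\ G<\rho\}.$$

By (7), $\mu_\nu(U)\ge p>0$ for all small $\nu$.

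Put $T=\nu^{-1/2}$. By Itô's formula and Doob's inequality, the oscillations of $|u|^2$, $G$ and $\sqrt\nu\,W_N$ on $[1,T+1]$ have expectation $O(\nu T+\sqrt{\nu T})$, which tends to zero. Let $\Omega_1$ be the event that $u(1)\in U$ and these three oscillations are less than $\rho$. Then $\mathbb P(\Omega_1)\ge p/2$ for small $\nu$.

On $\Omega_1$ we have $u_n=O(\sqrt\rho)$ for $n<N$ and $|u_N|=1+O(\rho)$ throughout $[1,T+1]$. The function

$$z(t)=u_N(t)-\sqrt\nu\,\sigma_N\big(W_N(t)-W_N(1)\big)$$

is differentiable, with $z=u_N+O(\rho)$ and $\dot z=O(\rho+\nu)$. Write $z=|z|e^{i\psi}$ and $\beta=e^{-i\psi/2}\tilde\beta$. Then (5) becomes

$$\frac{d\tilde\beta}{dt}=\big[L(e_N)+O(\sqrt\rho+\nu+\eta)\big]\tilde\beta .$$

By (6), $L(e_N)$ couples only the shells $N-2$ and $N-1$, whose signs in $H_B$ are opposite. It is symmetric, with eigenvalues $0$ and $\pm a$, where $a=\kappa k_N$. Fix $\rho$ so that the error term has norm at most $a/8$ for small $\nu$ and $\eta$.

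Split $\tilde\beta=\beta_++\beta_-$, with $\beta_+$ in the eigenspace of $a$ and $\beta_-$ orthogonal to it. As long as $D=|\beta_+|^2-|\beta_-|^2$ is positive,

$$\dot D\ge2a|\beta_+|^2-\tfrac a4|\tilde\beta|^2\ge aD .$$

So $\Gamma=g_{T+1,1}$ satisfies $\|\Gamma\|\ge e^{aT/2}$ on $\Omega_1$. Since $L$ is traceless, we also have, on every path,

$$\|\Gamma\|\ge|\det\Gamma|^{1/2N}\ge e^{-\eta k_N^2T}.$$

Let $w$ be a measurably chosen top right singular vector of $\Gamma$, so that $|\Gamma\beta|\ge\|\Gamma\|\,|\langle w,\beta\rangle|$ for all $\beta$. Start the process from $\Pi$, and apply Lemma 2 with $v=\theta(0)$ and $s=\nu$. For small $\nu$, the event

$$\Omega_2=\{|\langle w,g[u]v\rangle|\le\nu^{d+1}\}$$

has probability at most $2\epsilon$. On $\Omega_2$ we use only the bound $\log|g_{T+1,0}v|\ge-C\int_0^{T+1}(1+|u|)\,dt$, together with the Cauchy–Schwarz inequality. We obtain

$$(T+1)\gamma(\Pi)=\mathbb E\log|g_{T+1,0}v|\ge\frac{aT}2\Big(\frac p2-2\epsilon\Big)-\eta k_N^2T-(d+1)\log\frac1\nu-C(T+1)\sqrt\epsilon ,$$

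with $C$ independent of $\epsilon$. Divide by $T$, pass to the limit along the sequence, and then let $\epsilon\to0$. This gives $\liminf\gamma(\Pi)\ge ap/4>0$, a contradiction.

*Case $\nu_*>0$.* By (7) the measures are tight and $\Phi$ is uniformly integrable. A limit point is a stationary measure $\Pi$ for $\nu=\nu_*$ and $\eta=0$, with $\gamma(\Pi)\le0$.

Let $\chi$ be the top Lyapunov exponent of (5) for these parameters. It is not random, because $\mu_\nu$ is ergodic. By Oseledets' theorem, the vectors that grow under $g_{t,1}$ at a rate less than $\chi$ form a proper subspace, determined by $u$ on $[1,\infty)$. Take for $w$ a measurable unit normal to it, and let $s\to0$ and then $\epsilon\to0$ in (9). We find that $g[u]\theta(0)$ almost surely lies outside this subspace, so $\gamma(\Pi)=\chi$ by the ergodic theorem. Thus $\chi\le0$. Since $\det g_{t,0}=1$, all Lyapunov exponents vanish.

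We now use Furstenberg's criterion for Markov cocycles ([18]; see also [19]). If a log-integrable linear cocycle over a stationary ergodic Markov process has all its exponents equal, there is a measurable family of probability measures $m_u$ on projective space such that, almost surely,

$$g[u]_*m_{u(0)}=m_{u(1)}.$$

By absolute continuity, almost every path satisfies

$$g[u+h]_*m_{u(0)}=m_{u(1)}\tag{12}$$

for all $h$ in a countable, uniformly dense subset of $\mathcal H$. By continuity it then satisfies (12) for all $h\in\mathcal H$. Fix such a path with all $u_n(0)\ne0$.

By (8) and (12), the measure $m'=(g_{1/2,0})_*m_{u(0)}$ is invariant under $e^{\xi X_1}$ and $e^{\xi Y_1}$ for all real $\xi$. Both generators are symmetric, so each of these flows drives every line to an eigenline. Hence $m'$ is carried by the common eigenlines of $X_1$ and $Y_1=-iX_1$. These lie in $\ker X_1$, which is a proper subspace.

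It follows that the support of $m_{u(1)}$ is orthogonal to some $w\neq0$. If $v$ spans a line in the support of $m_{u(0)}$, then (12) gives $\langle w,g[u+h]v\rangle=0$ for all $h\in\mathcal H$. This contradicts Lemma 1. ∎

We can now prove 1) and 2), by the occupation measure argument of stochastic persistence theory [20]. In the variables $(u,\theta,R)$ the full system extends smoothly to $R=0$, where it reduces to the kinematic process $(u,\theta)$.

Suppose that $R(0)=0$ or $\eta>0$. The energy $\mathcal E=|u|^2+|b|^2$ satisfies

$$d\mathcal E\le(C-c'\mathcal E)\,dt+d\mathcal M,$$

where $c'>0$ may depend on $\nu$ and $\eta$, and $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\le C\mathcal E\,dt$. The exponential martingale inequality gives, almost surely,

$$\mathcal E(t)+\int_0^t\mathcal E\,ds=O(t).\tag{13}$$

So the occupation measures of a trajectory over $[0,t]$ are tight, and $\Phi$ is uniformly integrable with respect to them. By the strong law for martingales, $t^{-1}\int_0^t\mathcal L\varphi\,ds\to0$ almost surely for each $\varphi$ in a countable dense family of test functions. Almost surely, then, every limit point $\Pi$ of the occupation measures is stationary.

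In the kinematic problem, every limit point of $t^{-1}\log|g_{t,0}\theta(0)|=t^{-1}\int_0^t\Phi\,ds$ is of the form $\gamma(\Pi)$. Since $|b|$ and $|\beta|$ are equivalent norms, Lemma 3 gives 1).

For 2), let $R(0)>0$. The sets $\{R=0\}$ and $\{R>0\}$ are invariant, so a limit point decomposes as

$$\Pi=\pi_0\Pi_0+(1-\pi_0)\Pi_1,$$

with $\Pi_0$ and $\Pi_1$ stationary and carried by these two sets respectively. Under $\Pi_1$, the quantity $\int_0^1\Phi\,dt=\log R(1)-\log R(0)$ is an integrable difference of identically distributed variables. Its mean is therefore zero, that is, $\int\Phi\,d\Pi_1=0$.

By (13), $\log R(t)\le O(\log t)$, so $\int\Phi\,d\Pi\le0$. Lemma 3 now gives $\pi_0c\le0$, and hence $\pi_0=0$. No limit point charges $b=0$. This proves the first formula in 2) and the existence of the stationary measure.

For the second formula it suffices, by lower semicontinuity, to bound $\int|b|^2d\Pi$ from below over all stationary $\Pi$ carried by $\{R>0\}$ and all $0<\eta\le\eta_0$. Suppose this integral tends to zero along a sequence. The energy balance gives $\int|u|^2d\Pi\le C$. A subsequence therefore converges to a stationary measure of the kinematic process for some $\eta\in[0,\eta_0]$. This measure has $\int\Phi\,d\Pi=0$, which contradicts Lemma 3. This completes the proof of 2).

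We turn to 3). Now $x\in\ell^2$, so $L$ is a Hilbert–Schmidt operator on the real space $\ell^2$. Let $\mu_j$ be the nonzero eigenvalues of its complexification, counted with multiplicity. By (6), the couplings between nearest neighbours form the symmetric part $S$ of $L$, and those between next-nearest neighbours form the antisymmetric part. The point is that the former always dominate. In fact, by Lidskii's theorem [21] and the triangle inequality in $\ell^2$,

$$\sum_j\mu_j^2=\operatorname{tr}L^2=4\kappa^2\sum_{n\ge1}\Big(|y^2x_{n-1}-x_{n+2}|^2-y^2|x_{n+1}|^2\Big)\ge4\kappa^2\big[(y^2-1)^2-y^2\big]\sum_n|x_n|^2.\tag{14}$$

The bracket is positive when $y>(1+\sqrt5)/2$. Therefore $\sum_j(\mathrm{Re}\,\mu_j)^2\ge\operatorname{tr}L^2>0$. Since $L$ anticommutes with $i$, its spectrum is symmetric under $\mu\to-\mu$. Hence $\Lambda_0=\max_j\mathrm{Re}\,\mu_j$ is positive, and $|\mathrm{Re}\,\mu_j|\le\Lambda_0$ for all $j$.

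In an orthonormal Schur system for $L$, the numbers $\mathrm{Re}\,\mu_j$ are diagonal elements of $S$. If $x\in\ell^1$, their absolute sum is thus bounded by the trace norm of $S$:

$$\sum_j|\mathrm{Re}\,\mu_j|\le4\sum_n|M_{n,n+1}|\le4\kappa(y^2+1)\sum_n|x_n| .$$

Combining this with $\operatorname{tr}L^2\le\Lambda_0\sum_j|\mathrm{Re}\,\mu_j|$ and (14), we find that $\Lambda_0$ is at least the right-hand side of (4).

To include the resistivity, take a small circle in $\mathrm{Re}\,z>0$ that surrounds an eigenvalue with real part $\Lambda_0$ and avoids the spectrum of $L$. On this circle $(z+\eta A)^{-1}$ is bounded and converges strongly to $1/z$ as $\eta\to0$. Since $L$ is compact, $(z+\eta A)^{-1}L\to L/z$ in norm, uniformly on the circle. Hence

$$(z-L+\eta A)^{-1}=\big[1-(z+\eta A)^{-1}L\big]^{-1}(z+\eta A)^{-1}\longrightarrow(z-L)^{-1}\tag{15}$$

strongly and boundedly. The Riesz projection of $L-\eta A$ for this circle is then nonzero for small $\eta$. This operator has compact resolvent, so it has an eigenvalue $\mu$ inside the circle.

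The eigenvector satisfies $\eta A\beta=(L-\mu)\beta$, with $L$ bounded and banded. It therefore decays faster than any power of $k_n$, and in particular has finite magnetic energy. Thus $\liminf_{\eta\to0}\Lambda(\eta)\ge\Lambda_0$, and 3) is proved.

Note that the last argument is uniform over Kolmogorov flows. Suppose that $c_1\le k_n^{1/3}|u_n|\le c_2$ for $n\le m$, with $c_1>0$, and that $u_n=0$ for $n>m$. The phases are arbitrary. Then there are $c_3,c_4,c_5>0$, independent of $m$ and of the phases, such that

$$c_3k_m^{2/3}\le\Lambda(\eta)\le c_4k_m^{2/3}\qquad\text{whenever}\qquad0<\eta\le c_5k_m^{-4/3}.\tag{16}$$

The upper bound follows from $\|L\|\le Ck_m^{2/3}$. If the lower bound failed, there would be a sequence of such flows with $\eta k_m^{4/3}\to0$ and $\limsup\Lambda(\eta)/k_m^{2/3}\le0$. Shift the shell index by $m$, divide the operators by $k_m^{2/3}$, and extend $L$ by zero to $\ell^2(\mathbb Z)$.

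The rescaled $x_l$ are bounded by $c_2\lambda^{2l/3}$ for $l\le0$, vanish for $l>0$, and satisfy $|x_0|\ge c_1$. Along a subsequence the rescaled operators $L$ thus converge in norm to an operator of the form (6), on a half-line or on the whole line. The inequality in (14) holds in both cases, so the limit has an eigenvalue with positive real part. Formula (15) applies to this convergent sequence and gives a contradiction.

At the Kolmogorov scale $k_m^{-4/3}\sim\nu$. So (16) is the small-scale dynamo law $\Lambda\sim\nu^{-1/2}$ for frozen flows, valid above a magnetic Prandtl number that does not depend on the Reynolds number.

In conclusion, the criterion proposed in [4] is exact for every truncation with at least five shells under the force (3). A definite third invariant forbids dynamo action, while an indefinite one forces it at small resistivity, whatever the viscosity. Some questions remain open. The constants in 1) and 2) depend on $N$, and for $\nu\to0$ our proof uses flows concentrated on the last shell, so uniformity in $N$ is not established for time-dependent turbulence. We have not shown that $e_\nu$ stays bounded away from zero as $\nu\to0$, as equipartition would require. Finally, the alignment of $u$ and $b$ under a constant force, also reported in [4], lies outside the present analysis.
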